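# One code for all nine feedback models of the symmetric interference channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sahai, Aggarwal, Yuksel and Sabharwal determined the capacity region of the symmetric two-user interference channel under all nine output-feedback architectures. Their result is exact for the linear deterministic channel, and within 2.59 or 4.59 bits for the Gaussian channel. We give a short self-contained proof that treats both channels at once. It uses one code and one rate allocation, valid at every interference strength. It also lowers the Gaussian gap to 2 bits for every architecture.

## 1. The theorem

Transmitters $T_1,T_2$ send independent uniform messages $W_1,W_2$ to receivers $D_1,D_2$ over the channel
$$Y_1=aX_1+bX_2+Z_1,\qquad Y_2=bX_1+aX_2+Z_2 .$$
There are two versions, and $ab=ba$ in both.

* **(D) Deterministic.** Fix integers $n,m\ge0$ and put $q=\max(n,m)$. Signals lie in $\mathbb F_2^q$, the maps $a,b$ are the downward shifts by $q-n$ and $q-m$ levels, and $Z_u=0$.
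* **(G) Gaussian.** Signals and gains are complex, with $S=|a|^2$ and $I=|b|^2$ not both zero. The noises are independent $\mathcal{CN}(0,1)$, and $\mathbb E|X_u|^2\le1$ at each time.

An *architecture* is a nonempty set $F$ of links $D_k\to T_u$. Such a link shows $T_u$ the past outputs of $D_k$. It is *direct* if $k=u$ and *cross* otherwise. There are nine architectures up to exchanging the users. Let $\mathcal C_F$ be the capacity region.

Define the following numbers, with logarithms to base 2.

| | $n$ | $m$ | $q$ | $p$ | $e$ | $\varepsilon$ |
|---|---|---|---|---|---|---|
| (D) | $n$ | $m$ | $\max(n,m)$ | $q-m$ | $\max(m,p)$ | $0$ |
| (G) | $\log(1+S)$ | $\log(1+I)$ | $\log(1+S+I)$ | $q-m$ | $1+\log\big(1+I+\frac S{1+I}\big)$ | $1$ |

Put $s=p+q+\varepsilon$. In both versions,
$$0\le p\le n\le q,\qquad m+\varepsilon\le e,\qquad s\le n+e. \tag{1}$$
Only the last inequality needs comment. In (D) it holds because either $q=n$ or $(p,q)=(0,m)$. In (G) it is the Cauchy–Schwarz inequality $(1+I+S)^2\le(1+S)\big((1+I)^2+S\big)$.

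Let $r_1=q$ if $F$ contains $D_2\to T_2$, and $r_1=n$ otherwise. Define $r_2$ symmetrically. Let $\Pi_F$ be the polygon of nonnegative pairs with
$$R_1\le r_1,\qquad R_2\le r_2,\qquad R_1+R_2\le s .$$
If $F=\{D_1\to T_1\}$, add the constraint
$$2R_1+R_2\le s+e,$$
and if $F=\{D_2\to T_2\}$, add its mirror image.

**Theorem.** *For every architecture, $\mathcal C_F\subseteq\Pi_F$. Conversely, for every $R\in\Pi_F$,*
$$R^-:=\big((R_1-2\varepsilon)^+,\,(R_2-2\varepsilon)^+\big)\in\mathcal C_F .$$
*Thus $\Pi_F$ is the capacity region in (D), and is within 2 bits per user of it in (G).*

In (D) this is exactly Theorem IV.1 of [1]. In (G) it is the constant-gap theorem of [1] with a smaller constant. A reader who wants only the deterministic theorem can set $\varepsilon=0$ and skip everything marked (G).

## 2. Previous work and what is new

Suh and Tse [2] settled the architecture with both direct links, exactly in (D) and within 2 bits in (G). Sahai et al. [1] settled all nine. Their gap is 4.59 bits for the three architectures in which only one transmitter receives feedback, and 2.59 bits for the other six.

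The proof in [1] treats (D) and (G) separately. It uses a relaying scheme whose decoding order depends on the regime, a dirty-paper scheme, and the known results without feedback. Its Gaussian part needs four tables of powers and rates and eight corner-point gap computations.

Later work on imperfect feedback [3,4,5] contains the deterministic region for one direct link, and [5] gives a 4.4-bit gap for real Gaussian channels. These papers allow asymmetric gains but have no cross links. Cardone et al. [6,7] study the related channel in which one transmitter overhears the other. They obtain constant gaps regime by regime, including 1 bit in part of the parameter range. To my knowledge, [1] remains the only proof covering all nine architectures.

The new points are these.

1. **One code serves both kinds of link.** A cross link adds one codeword, which cancels at $D_1$ and relaxes the one constraint at $D_2$ that matters. No dirty-paper coding is needed.
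2. **One rate allocation, (7), covers the whole single-link region** in both channels. It needs no division into interference regimes and no Fourier–Motzkin elimination. No earlier capacity theorem is used.
3. **The Gaussian gap is 2 bits for all nine architectures.**

The building blocks are standard: message splitting [8], private signals at the noise level [9], block-Markov coding [10] and backward decoding [11], combined as in [2]. Zero-forcing a message known to both transmitters appears in [12]. The converse is a shortened derivation of the bounds in [1,2], with the side information of [9,13].

## 3. The converse

Write $H$ for Shannon entropy in (D). In (G), write $H$ for differential entropy, normalised so that $\mathcal{CN}(0,v)$ has entropy $\log v$. In both cases fresh noise has entropy $0$, and anything plus fresh noise has conditional entropy at least $0$.

Take codes of length $L\to\infty$ with vanishing error probability. Boldface denotes whole sequences, and plain letters denote the symbols at a uniformly random time. The sign $\lesssim$ hides the $o(L)$ term in Fano's inequality. Let $\mathbf G=b\mathbf X_2+\mathbf Z'$, where $\mathbf Z'$ is a new independent noise sequence.

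**Lemma 1.** *For every joint law of the inputs, with powers at most 1 in (G),*
$$H(Y_1|X_2)\le n,\quad H(Y_2|X_2)\le m,\quad H(Y_1|Y_2,X_2)\le p,\quad H(Y_u)\le q+\varepsilon,\quad H(Y_2|G)\le e .$$

*Proof.* (D) Given the conditioning, the five variables lie in cosets of
$$\operatorname{im}a,\qquad \operatorname{im}b,\qquad a(\ker b),\qquad \mathbb F_2^q,\qquad a(\ker b)+\operatorname{im}b .$$
These subspaces consist of the bottom $n,m,p,q,e$ levels respectively.

(G) A conditional entropy is at most the logarithm of the mean square error of any linear estimate. Adding independent noise to the inputs cannot decrease these errors, so assume that both inputs have power 1. With $\rho=|\mathbb E X_1\bar X_2|$, the five least errors are at most $1+S$, $1+I$, and
$$A_\rho=1+\frac{(1-\rho^2)S}{1+(1-\rho^2)I},\qquad B_\rho=1+S+I+2\rho\sqrt{SI},\qquad C_\rho=1+I+\frac{S+2\rho\sqrt{SI}-\rho^2I^2}{1+I}.$$
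For $A_\rho$, subtract from $X_1$ its linear estimate from $X_2$. This leaves $\tilde X$ of power $1-\rho^2$, and we estimate $a\tilde X+Z_1$ from $b\tilde X+Z_2$. For $C_\rho$, put $\theta=\operatorname{Re}(\bar ab\,\mathbb EX_1\bar X_2)\le\rho\sqrt{SI}$. The least error is then $1+S+I+2\theta-(SI+2I\theta+\rho^2I^2)/(1+I)\le C_\rho$.

Finally, $A_\rho\le A_0=2^p$. The inequality $2\sqrt{SI}\le S+I$ gives $B_\rho\le2^{q+1}$ and $C_\rho\le2^e$. ∎

**Single rates.** The message $W_2$ and the past of both outputs determine the current input of $T_2$. The chain rule therefore gives
$$LR_1\lesssim I(W_1;\mathbf Y_1,\mathbf Y_2|W_2)=H(\mathbf Y_1,\mathbf Y_2|W_2)\le L\,H(Y_1,Y_2|X_2)\le L(m+p)=Lq. \tag{2}$$
If $D_2\to T_2$ is absent, then $W_2$ and the past of $\mathbf Y_1$ suffice, and
$$LR_1\lesssim I(W_1;\mathbf Y_1|W_2)\le H(\mathbf Y_1|W_2)\le L\,H(Y_1|X_2)\le Ln .$$
The bounds on $R_2$ are symmetric.

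**Sum rate.** Add $LR_2\lesssim H(\mathbf Y_2)-H(\mathbf Y_2|W_2)$ to the bound $LR_1\lesssim H(\mathbf Y_1,\mathbf Y_2|W_2)$ from (2). This gives
$$L(R_1+R_2)\lesssim H(\mathbf Y_2)+H(\mathbf Y_1|\mathbf Y_2,W_2)\le H(\mathbf Y_2)+L\,H(Y_1|Y_2,X_2)\le Ls. \tag{3}$$

**Weighted sum.** Let $F=\{D_1\to T_1\}$. Then $\mathbf X_2$ depends only on $W_2$, so $b\mathbf X_2+\mathbf Z_1$ is independent of $W_1$ and has the law of $\mathbf G$. Given $W_1$, the past of this sequence and the past of $\mathbf Y_1$ determine each other, and they determine the current input of $T_1$. By the chain rule, $H(\mathbf Y_1|W_1)=H(\mathbf G)$. Hence
$$LR_1\lesssim H(\mathbf Y_1)-H(\mathbf G).$$
Also $H(\mathbf Y_2)\le H(\mathbf G)+H(\mathbf Y_2|\mathbf G)$, because $H(\mathbf G|\mathbf Y_2)\ge0$. Combining these two facts with (3),
$$L(2R_1+R_2)\lesssim L\big[H(Y_1)+H(Y_1|Y_2,X_2)+H(Y_2|G)\big]\le L(s+e). \tag{4}$$
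Thus $\mathcal C_F\subseteq\Pi_F$.

## 4. One code for one link

Suppose that there is a single link and that it enters $T_1$. Put
$$P=(p-\varepsilon)^+,\qquad N=\max(P,n-2\varepsilon),\qquad Q=\max(P,q-2\varepsilon),$$
$$E=\max(P,e-2\varepsilon)\ \text{ for a direct link},\qquad E=N\ \text{ for a cross link}.$$
In (D), these numbers are just $p$, $n$, $q$, and $e$ or $n$. From (1) and $q=p+m$ we get
$$P\le N\le Q,\qquad P\le E,\qquad N\le P+E,\qquad Q-P\le(m-\varepsilon)^+. \tag{5}$$

**Proposition 2.** *A pair $(x,y)\ge0$ is achievable if*
$$x\le N,\qquad y\le Q,\qquad x+y\le P+Q,\qquad 2x+y\le P+Q+E, \tag{6}$$
*and, for a cross link, also $y\le N$.*

The idea is to let user 2's previous message select the current codebooks. A receiver that gets its common part wrong then gets every codeword wrong, which is easy to detect. With a cross link, $T_1$ also knows the private part. The two transmitters can then announce that part along a direction that $D_1$ cannot hear.

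### Encoding

Use $B$ blocks of length $L$. In each block, user 1 has a new message $(i,j)$ and user 2 has a new message $(c^+,d^+)$. Let $(c,d)$ be user 2's message from the previous block. The parts $i,c$ are common and $j,d$ are private. Their rates satisfy $R_i+R_j=x$ and $R_c+R_d=y$.

Fix $(c,d)$ in the first block and $(c^+,d^+)$ in the last. The resulting rate loss vanishes as $B\to\infty$.

For all values of the indices, draw independent codewords with i.i.d. letters,
$$U_1(c,i),\quad V_1(c,i,j),\quad U_2(c,c^+),\quad V_2(c,d,c^+,d^+),\quad K(c,d).$$
For a direct link, take $K=0$. Send
$$X_1=U_1+V_1-bK,\qquad X_2=U_2+V_2+aK .$$
The word $K$ cancels at $D_1$:
$$\begin{aligned}Y_1&=a(U_1+V_1)+bU_2+[\,bV_2+Z_1\,],\\ Y_2&=a(U_2+V_2)+bU_1+(a^2-b^2)K+[\,bV_1+Z_2\,].\end{aligned}$$
Bracketed terms are treated as noise. The letters have the following laws.

* **(D)** $U_u$ is uniform on $\mathbb F_2^q$, and $V_u$ is uniform on $\ker b$. For a cross link, $K$ is uniform on $\mathbb F_2^q$.
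* **(G)** Put $\lambda=1/(1+I)$. Put $\kappa=0$ for a direct link and $\kappa=1/(2\max(S,I))$ for a cross link. The letters are circular Gaussians with
$$\operatorname{var}V_u=\lambda,\qquad(\operatorname{var}U_1,\operatorname{var}U_2,\operatorname{var}K)=(1-\lambda)\,(1-\kappa I,\ 1-\kappa S,\ \kappa).$$
Each input has power 1, and each $U_u+V_u$ has power at least $1/2$.

### Decoding

All decoders use maximum likelihood.

After each block, $T_1$ subtracts the signals it knows from the fed-back output. Over a direct link it obtains $bU_2+[bV_2+Z_1]$ and decodes $c^+$. Over a cross link it obtains $a(U_2+V_2)+[Z_2]$ and decodes $(c^+,d^+)$. In either case it learns what it needs for the next block.

Both receivers work backwards from the last block. Knowing $c^+$, receiver $D_1$ decodes $(c,i,j)$. Knowing $(c^+,d^+)$, receiver $D_2$ finds the most likely $(c,d,i)$ and keeps $(c,d)$.

### Errors

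It suffices to analyse the ideal system in which every encoding and decoding step is given correct results from the earlier steps. If no step fails there, the real system behaves identically.

The table lists all the competing index tuples that can cause an error. In each row, $M$ is the part of the received signal that the competitor replaces by an independent copy. We abbreviate $K'=(a^2-b^2)K$. The last column is justified below.

| Row | Decoder | Competitor | $M$ | Rate of competitors | Bound |
|---|---|---|---|---|---|
| 1 | $D_1$ | only $j$ wrong | $aV_1$ | $R_j$ | $P$ |
| 2 | $D_1$ | $c$ right, $i$ wrong | $a(U_1+V_1)$ | $x$ | $N$ |
| 3 | $D_1$ | $c$ wrong | $a(U_1+V_1)+bU_2$ | $x+R_c$ | $Q$ |
| 4 | $D_2$ | only $d$ wrong | $aV_2+K'$ | $R_d$ | $P$ |
| 5 | $D_2$ | $c$ right, $d$ and $i$ wrong | $aV_2+bU_1+K'$ | $R_d+R_i$ | $E$ |
| 6 | $D_2$ | $c$ wrong | $a(U_2+V_2)+bU_1+K'$ | $y+R_i$ | $Q$ |
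| 7 | $T_1$, direct | $c^+$ wrong | $bU_2$ | $R_c$ | $Q-P$ |
| 8 | $T_1$, cross | only $d^+$ wrong | $aV_2$ | $R_d$ | $P$ |
| 9 | $T_1$, cross | $c^+$ wrong | $a(U_2+V_2)$ | $y$ | $N$ |

Fix a row and let $Z$ be its bracketed noise. Let $f$ and $g$ be the densities, or mass functions, of $\mathbf Z$ and $\mathbf M+\mathbf Z$. A competitor $\mathbf M'$ is independent of $(\mathbf M,\mathbf Z)$, so Markov's inequality gives
$$\Pr\big[f(\mathbf M+\mathbf Z-\mathbf M')\ge f(\mathbf Z)\,\big|\,\mathbf M,\mathbf Z\big]\le \frac{g(\mathbf M+\mathbf Z)}{f(\mathbf Z)} .$$
By the law of large numbers, the right side is $2^{-L(J+o(1))}$ with probability tending to 1, where
$$J=H(M+Z)-H(Z)\ge0 .$$
By the union bound, the row has vanishing error probability if its rate is below $J$. A row of rate zero has no competitors.

We now check that $J$ is at least the entry in the last column.

**(D)** Here $Z=0$ and $M$ is uniform on a subspace, so $J$ is the dimension of that subspace. All entries but one follow from the dimensions in the proof of Lemma 1 and from $\operatorname{im}a+\operatorname{im}b=\mathbb F_2^q$. The exception is row 5 for a cross link. There the subspace contains
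$$\operatorname{im}b+\operatorname{im}(a^2-b^2)=\operatorname{im}b+\operatorname{im}a^2=\mathbb F_2^q,$$
since $a$ or $b$ is the identity.

**(G)** The noise has power at most $1+\lambda I\le2$, so $J\ge\log\operatorname{var}(M+Z)-1$. The variances satisfy these lower bounds.

| Rows | Lower bound on $\operatorname{var}(M+Z)$ |
|---|---|
| 1, 4, 8 | $1+\lambda S=2^p$ |
| 2, 9, and 5 (cross) | $(1+S)/2=2^{n-1}$ |
| 3, 6 | $(1+S+I)/2=2^{q-1}$ |
| 5 (direct) | $1+I+\lambda S=2^{e-1}$ |
| 7 | $1+I=2^m$ |

Again only row 5 for a cross link needs a calculation. Since $|a^2-b^2|\ge|S-I|$,
$$\operatorname{var}M\ge\lambda S+(1-\lambda)\big[I(1-\kappa I)+\kappa(S-I)^2\big]\ge S/2 .$$
Indeed, the square bracket equals $S/2$ if $S\ge I$, and is at least $I/2$ otherwise.

In every row except row 7, $M$ contains some $aV_u$, so also $J\ge P$. This accounts for the maxima in the definitions of $N,Q,E$. Row 7 follows from (5).

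### The rate allocation

Let $(x,y)$ satisfy the hypotheses. We may assume $x\ge P$, since by (5) raising $x$ to $P$ preserves them. Make the private rates as large as the table permits:
$$R_j=P,\qquad R_i=x-P,\qquad R_d=\min(y,\ P,\ P+E-x),\qquad R_c=y-R_d. \tag{7}$$
These rates are nonnegative, because $x\le N\le P+E$.

In every row the rate is now at most the bound. Rows 1, 4, 5 and 8 hold by (7). Rows 2, 6 and 9 are the hypotheses $x\le N$, $x+y\le P+Q$ and $y\le N$. Rows 3 and 7 hold because (6) gives
$$R_c=\max(0,\ y-P,\ x+y-P-E)\le Q-x\le Q-P .$$

Multiplying all four rates by any factor below 1 therefore makes the average error probability vanish. Some choice of codebooks then has vanishing error. The routine enforcement of the power constraint in (G) is in the Appendix. This proves Proposition 2. ∎

## 5. Completing the proof

**One link.** By symmetry, assume that the link enters $T_1$. Let $R\in\Pi_F$ and $(x,y)=R^-$. Then $x\le N$ and $y\le Q$, with $y\le N$ for a cross link. If $x=0$ or $y=0$, the rest of (6) follows from (5). Otherwise
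$$x+y\le s-4\varepsilon=(p-\varepsilon)+(q-2\varepsilon)\le P+Q .$$
For a cross link, the last inequality of (6) follows by adding $x\le N=E$. For a direct link,
$$2x+y\le(s-4\varepsilon)+(e-2\varepsilon)\le P+Q+E .$$
So $R^-$ is achievable.

**Several links.** By time sharing, and because $t\mapsto(t-2\varepsilon)^+$ is convex and nondecreasing, the set $\{R\ge0:R^-\in\mathcal C_F\}$ is convex and downward closed. It therefore suffices to treat the vertex
$$R=\big(\min(r_1,s-r_2),\ r_2\big)$$
of $\Pi_F$. The other maximal vertex is handled by exchanging the users.

* Suppose that $F$ contains $D_1\to T_1$. Then $R\le(p+\varepsilon,q)$, so $R^-\le(P,Q)$. That link alone achieves $(P,Q)$, by Proposition 2.
* Otherwise $R_2=n$, and $F$ contains a cross link. If $R_1\le n$, then $R$ lies in the polygon of that cross link. If $R_1>n$, then $F$ contains $D_2\to T_2$, and $n<R_1\le s-n\le e$ by (1). Hence $R_1+2R_2\le s+n\le s+e$, and $R$ lies in the polygon of $D_2\to T_2$.

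In each case a single link of $F$ achieves $R^-$. The theorem is proved. ∎

## 6. The remaining statements of [1]

**Deterministic consequences.** The sum capacity is $p+q$ if $F$ has a direct link, and $\min(p+q,2n)$ otherwise. This is Theorem IV.2 of [1]. If $m\le n$, then $q=n$. All architectures then have sum capacity $2n-m$, and all except a lone direct link have the same region. The region of a lone direct link is strictly smaller exactly when $e<n$, that is, when $0<m<n$.

**Gaussian sum capacity.** A direct link achieves $(P,Q)$, whose sum is at least $s-4$. If $I\le S$, a cross link achieves this pair too. Indeed, the hypothesis $y\le N$ was used only in row 9, where the noise has power 1 and so $J\ge\max(P,n-1)\ge Q$. Thus in weak interference all nine sum capacities lie in $[s-4,s]$.

If $I>S$, the direct-link code with $\lambda=0$ and $R_i=R_j=R_d=0$ achieves $(0,m)$, and $s-m=2p+1\le3$. The corresponding sum gaps in [1] are 4.59 and 3 bits.

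**Gaussian bounds with correlation.** Keeping $\rho$ in (3) and (4) gives
$$R_1+R_2\le\max_{0\le\rho\le1}\log(A_\rho B_\rho),\qquad 2R_1+R_2\le\max_{0\le\rho\le1}\log(A_\rho B_\rho C_\rho),$$
the second for $F=\{D_1\to T_1\}$. These are Theorems V.2 and V.3 of [1], with one correction. The arXiv text prints $(1+\rho^2)I$ where $C_\rho$ has $\rho^2I^2$. Its proof evaluates the same entropy $H(Y_2|G)$, which for independent Gaussian inputs equals $\log(1+I+S/(1+I))$. The printed term is therefore a miscalculation, and I prove the corrected one. With either term, the regions in Table IV of [1] lie inside $\Pi_F$, so they too are achieved within 2 bits.

## Appendix: the power constraint in (G)

Multiply all codeword variances by $1-\eta$, with $\eta>0$ small enough to keep the strict rate inequalities. Under a block-average constraint, it is then enough to silence any block of energy above $L$, which happens with vanishing probability.

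For the per-symbol constraint, do not transmit any codeword whose index is constant in its block. Every decoder knows such a word and can add it back. Each remaining index is uniform on an exponentially large set. So, in a given block, two independent draws of the messages share a codeword with exponentially small probability.

In the ideal system, consider the message-averaged power of one input symbol as a function of the codebooks. It has mean at most $1-\eta$ and, by the previous paragraph, exponentially small variance. By Chebyshev's inequality, all $2BL$ such powers are at most $1-\eta/2$ with high probability.

Errors at $T_1$ change these powers by $o(1)$. Indeed, with high probability all codebook letters are $O(\sqrt L)$ and the error probability is exponentially small. The latter follows by using Chernoff's bound in place of the law of large numbers in Section 4. Hence some codebooks have vanishing error and meet every power constraint.
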